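\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\red}{\mathrm{red}}
\newcommand{\blue}{\mathrm{blue}}

\title{\Large\bf Counterexamples to the Harary--Prins conjecture\\ on Ramsey multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The threshold Ramsey multiplicity $m(H)$ of a graph $H$ is the least number of
monochromatic copies of $H$ in a red--blue coloring of the edges of $K_{r(H)}$,
where $r(H)$ is the Ramsey number of $H$. Harary and Prins conjectured in 1974
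that a graph without isolated vertices has $m(H)=1$ only if it is a single edge
or a star with an even number of edges.

We disprove this conjecture and determine the range of the parameter: for every
integer $s\ge1$, infinitely many graphs $H$ that have no isolated vertices and
are not stars satisfy $m(H)=s$. Each example consists of a star and three
$4$-colorable components, and we determine its Ramsey number exactly.
\end{abstract}

\section{Introduction}

The \emph{Ramsey number} $r(H)$ of a graph $H$ is the least $N$ for which every
red--blue coloring of the edges of $K_N$ has a monochromatic copy of $H$.
Monochromatic copies tend to appear several at a time. For instance, $K_5$ can be
colored with no monochromatic triangle, whereas every coloring of $K_6$ has at
least two~\cite{Goodman}.

Throughout, a \emph{copy} of $H$ is a subgraph isomorphic to $H$. The
\emph{threshold Ramsey multiplicity} $m(H)$ is the minimum number of
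monochromatic copies of $H$ over all red--blue colorings of $K_{r(H)}$. Harary and
Prins~\cite{HP}, who called it the Ramsey multiplicity, began its systematic
study; see~\cite{BR} for an early survey. They proved that $m(K_{1,k})=1$ when
$k=1$ or $k$ is even, and that $m(K_{1,k})=2k$ for odd $k\ge3$. The value $1$
comes from parity: for even $k$, a $(k-1)$-regular graph on $2k-1$ vertices does
not exist, but one vertex of degree $k$ removes the obstruction. Harary and Prins
proposed that there are no other examples.

\begin{conjecture}[Harary--Prins~\cite{HP}]\label{conj}
Let $H$ be a graph without isolated vertices. Then $m(H)=1$ if and only if
$H=K_2$ or $H=K_{1,k}$ with $k$ even.
\end{conjecture}

Later results agree with the conjecture. Piwakowski and
Radziszowski~\cite{PR} showed that $m(K_4)=9$. Rosta and Sur\'anyi~\cite{RS}
gave an exponential lower bound for odd cycles. Conlon, Fox, Sudakov and
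Wei~\cite{CFSW1,CFSW2} proved that paths and cycles on $k$ vertices have
multiplicity at least $(ck)^k$ for an absolute constant $c>0$; see
also~\cite{HYC}. Recently Huang, Lu, Yang and Chen~\cite{HLYC} showed that
$m(C_k)=(k-1)!/2$ for large odd $k$. As they point out, stars were until then the
only general infinite family for which $m(H)$ was known.

To our knowledge, Conjecture~\ref{conj} has remained open. Our main result
disproves it, and shows that no positive integer is excluded as a multiplicity.

\begin{theorem}\label{thm:main}
For every integer $s\ge1$ there are infinitely many graphs $H$, none of which has
an isolated vertex or is a star, such that $m(H)=s$. In particular,
Conjecture~\ref{conj} is false.
\end{theorem}

The examples are the graphs
\[
 H_{s,n}=K_{1,k}\cup F_1\cup F_2\cup F_3
\]
of Section~\ref{sec:prelim}, where the union is vertex-disjoint and $n$ is a
large parameter. The same section defines an integer $N=N(s,n)=3k+O(1)$. Each
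$F_j$ has roughly $N/9$ vertices. We exhibit a coloring of $K_N$ with exactly $s$
monochromatic copies of $H_{s,n}$. To deduce anything about $m(H_{s,n})$ we must
also know that no coloring of $K_N$ does better.

\begin{theorem}\label{thm:exact}
Fix $s\ge1$ and let $n$ be sufficiently large. Every red--blue coloring of $K_N$
contains at least $s$ monochromatic copies of $H_{s,n}$. If it contains exactly
$s$, then one color class is the join of three graphs of order $N/3$.
\end{theorem}

Here is the idea of the construction. The red graph is a join
$D_1\vee D_2\vee D_3$ of three bipartite graphs of bounded degree. Every blue
degree is less than $k$, so there is no blue copy. Each $F_j$ is obtained by
adding edges between three rigid subgraphs, one from each $D_\tau$. The added
edges act as a switch. A red embedding of $F_j$ must either respect the three
parts, or place one of finitely many \emph{patterns} inside the parts, and the
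patterns are chosen to be unavailable. The three components then cover all of
$D_3$ and a fixed subset of $D_2$. This leaves exactly $s$ vertices with $k$
unused red neighbors, and none with more.

Two obstacles arise in Theorem~\ref{thm:exact}. First, $H_{s,n}$ occupies two
thirds of $K_N$, so even the approximate structure of a good coloring is not
evident. We arrange that almost every vertex of $F_j$ has degree at most six,
with all its neighbors in one class of a proper $4$-coloring. Then $F_j$ can be
embedded nearly as freely as a star whose center lies in many copies of $K_4$.
Second, finitely many patterns have to force rigid subgraphs of linear size. For
this, $D_\tau$ is built along a path of cells in which cell $2i$ is tied to cell
$i$. Any graph with the same local structure again consists of paths of cells,
because a cycle of cells would produce another cycle of half the length.

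Several ingredients are familiar. The switch combines standard coloring
gadgets~\cite{GJS} with the fact that the proper $3$-colorings of
$K_3\times K_3$ are its projections~\cite{GL}. Excluding periodicity by a change
of scale is a classical device in the theory of tilings~\cite{Robinson}.
Embedding disjoint components by giving each its own exceptional vertex or local
defect is part of Simonovits' stability method~\cite{Simonovits}; a hypergraph
version of this step appears in~\cite[Section~4]{LLLW}.

Section~\ref{sec:prelim} contains the definitions. In Section~\ref{sec:few} we
count the copies in our coloring and derive Theorem~\ref{thm:main}.
Theorem~\ref{thm:exact} is proved in Section~\ref{sec:exact}, and
Section~\ref{sec:remarks} poses an open problem.

\section{Preliminaries}\label{sec:prelim}

Write $[q]:=\{1,\dots,q\}$. The \emph{join} $\vee$ of disjoint graphs adds all
edges between them, $qG$ is the disjoint union of $q$ copies of $G$, and $K_4[M]$
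is the complete $4$-partite graph with classes of size $M$. Fix $s\ge1$ and set
\[
 \eps:=10^{-4},\quad \delta:=10^{-16},\quad \rho:=\eps/2,\quad
 \kappa:=\eps\rho^4\delta/4,\quad \gamma:=\eps\rho\kappa/6,\quad
 \beta:=(\gamma/2)^{14}.
\]
Fix a multiple $a$ of $3$ with $a\ge100/\beta$, and put
\[
 g:=\lceil1/\beta\rceil,\qquad \ell_2:=8g+12,\qquad t:=6\ell_2+7.
\]
Asymptotic notation refers to $n\to\infty$ with $s$ fixed.

\subsection{The three host graphs}

For $n\ge2$, let $\Lambda(n)$ be the following graph. Its vertices are the pairs
$(i,j)$ with $-1\le i<n$ and $j\in[3]$, and one further vertex $*$. Its edges are
\begin{itemize}[nosep]
\item the edges of the paths $(i,1)(i,2)(i,3)$ for $0\le i<n$, which we call
\emph{cells};
\item the \emph{lane edges} $(i-1,j)(i,j)$ for $0\le i<n$ and $j\in[3]$;
\item the \emph{pointer edges} $(2i,1)(i,3)$ for $1\le i<n/2$;
\item the edge joining $*$ to $(0,2)$.
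\end{itemize}

For $\tau\in[3]$ we form a graph $D_\tau=D_\tau(n)$ as follows. Replace each
vertex of $\Lambda(n)$ by a bipartite graph with a left and a right side, called
a \emph{block}. For every edge of $\Lambda(n)$ at this vertex, the block has its
own left \emph{port} and right \emph{port}. Replace each edge of $\Lambda(n)$ by
two \emph{links}, joining its left port at either end to its right port at the
other end. Inside a block, the ports have degree $a-1$ and all other vertices
have degree $a$, except for the hubs defined below. There are three kinds of
blocks.

\smallskip
\emph{Cell blocks.} For $i\ge0$, both sides of the block at $(i,j)$ have size
$a+\lambda$, where $\lambda\in\{4,\dots,99\}$ encodes, by a fixed injective rule,
the following data: $j$, the residue of $i$ modulo $4$, whether $i=0$, whether
$i=n-1$, and whether $(i,j)$ meets a pointer edge. If $(i,j)$ meets two lane
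edges, then the left port of each is adjacent to the right port of the other.
There are no other edges between ports. To see that such a block exists, build
its bipartite complement, in which ports need degree $\lambda+1\ge5$ and other
vertices need degree $\lambda$. There are at most five ports on each side. Join
them as required, fill up their degrees with distinct non-ports, and finish with
a bipartite graph on the non-ports whose degrees are $\lambda$ or $\lambda-1$.

\smallskip
\emph{Anchors.} The block at $(-1,j)$ is the \emph{anchor} $A_{\tau,j}$. Put
$\lambda:=a/3+3(\tau-2)+(j-2)$. Take the disjoint union of $K_{\lambda,\lambda}$
and a connected $\lambda$-regular bipartite graph with sides of size $a$, and
join a left vertex of the first to a right vertex of the second. The anchor is
the bipartite complement of this graph, and the ends of the joining edge are its
ports. Every automorphism of the anchor fixes both ports, since the joining edge
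separates two graphs of different orders.

\smallskip
\emph{The pad.} The block at $*$ is the \emph{pad}. Take
$p_\tau\ge(2st+3)a$ and two copies of $\mathbb Z_{p_\tau}$. Join the left vertex
$i$ to the right vertices $i,\dots,i+a-1$, and delete the edge between the two
vertices $0$, which become the ports. If $\tau=1$, split the left vertices
$2a,4a,\dots,2sta$ into $s$ sets of size $t$, and identify each set to one
vertex. The resulting $s$ vertices have degree $ta$ and are called \emph{hubs}.
As $t$ is odd, all pads have even order. We choose $p_1,p_2,p_3$, independently
of $n$, so that the total order of the pad and the three anchors does not depend
on $\tau$.

\smallskip
The graphs $D_1,D_2,D_3$ are bipartite and have the same order. All their
vertices have degree $a$, except the $s$ hubs of $D_1$. Define $k$ and $N$ by
\[
 k+a:=|V(D_\tau)|,\qquad N:=3(k+a)\ge18an.
\]
The order of a block determines its kind. For a cell block it also determines the
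encoded data, and for an anchor it determines $(\tau,j)$. Cell blocks and anchors
have fewer than $3a$ vertices, while a pad has more than $4a$ non-hubs.

\begin{lemma}\label{lem:blocks}
Every edge of a block lies in a $4$-cycle of that block, and no link lies in a
$4$-cycle. Every block is $3$-edge-connected after its hubs are deleted.
\end{lemma}

\begin{proof}
In a cell block or an anchor, two vertices on the same side have at least $a/2$
common neighbors. In a pad, consecutive right vertices have at least $a-3$ common
neighbors that are not hubs. Together with the minimum degree, this gives both
statements about blocks. The links form a matching, so a $4$-cycle through a link
would use both links of one edge of $\Lambda(n)$. This is impossible, since their
ends in a block are non-adjacent.
\end{proof}

Fix $\tau,j\in[3]$. For $1\le i<n$, let $x_i^1$ and $x_i^2$ be the left and right
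ports of the block at $(i-1,j)$ that belong to the lane edge leading towards the
anchor. We call them \emph{centers} of index $i$, and we call $\{x_i^1,x_i^2\}$ a
\emph{couple}. Since $D_\tau$ is bipartite, a couple has no common neighbor in
$D_\tau$. For $e\in[2]$, the \emph{bunch} $B_i^e$ is the set of the $a-1$
neighbors of $x_i^e$ in its block. It contains exactly one port, and this port is
linked to $x_{i+1}^e$ when $i+1<n$.

For $\ell<n$, the \emph{piece} $\Gamma_{\tau,j}(\ell)\subseteq D_\tau$ consists
of $A_{\tau,j}$ and all edges at the centers $x_i^e$ with $i\le\ell$. It has
$|V(A_{\tau,j})|+2a\ell$ vertices. Its \emph{atoms} are the two sides of the
anchor, the individual centers, and the bunches. By the choice of the anchors,
\begin{equation}\label{eq:count}
 \sum_{j=1}^3|V(\Gamma_{2,j}(\ell_2))|=8a+6a\ell_2=(t+1)a.
\end{equation}

\subsection{Patterns and switches}

A \emph{pattern} is a pair $(P,P')$ of graphs. We allow $P'$ to have no vertices,
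and then write just $P$. In a graph whose vertex set is partitioned into three
parts, an \emph{occurrence} of $(P,P')$ is a copy of $P$ inside one part together
with a copy of $P'$ inside another.

Let $b$ be an upper bound on the orders of all blocks, independent of $n$, and
put $m_0:=(ta)^{100b+1}$. The \emph{forbidden patterns} are
\begin{enumerate}[label=(P\arabic*),nosep]
\item\label{P1} the odd cycles on at most $m_0$ vertices, and the connected
bipartite graphs on at most $m_0$ vertices that are not subgraphs of any
$D_\tau(n')$ with $\tau\in[3]$ and $n'\ge2$;
\item\label{P2} the graph $(s+1)K_{1,a+1}$;
\item\label{P3} the patterns $2A_{\tau,2}$ and $(A_{\tau,2},A_{\tau,2})$ for
$\tau\in[3]$.
\end{enumerate}
Note that \ref{P1} includes $K_{1,ta+1}$. Let $\mathcal P_1$ be the set of
forbidden patterns, and let
\[
 \mathcal P_2=\mathcal P_3:=\mathcal P_1\cup\{A_{1,1},A_{2,1},A_{3,1}\}.
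\]
These sets are finite and do not depend on $n$.

\begin{defn}[Switch]
Let $\mathcal P_j=\{(P_\nu,P'_\nu):\nu\in[q]\}$. The \emph{switch} $\Psi_j$ is a
graph in which every vertex has a \emph{home} in $[3]$ and a \emph{list}
contained in $[3]$. It contains a vertex $z$ and copies of all $P_\nu$ and
$P'_\nu$. These copies are disjoint, except that those which are odd cycles all
pass through $z$; the others avoid $z$. We call $z$ and the vertices of these
copies \emph{pattern vertices}. Split each of the bipartite graphs $P_\nu-z$ and
$P'_\nu$ into two independent classes. The vertices of $\Psi_j$, and further
edges, are as follows.
\begin{center}
\begin{tabular}{lccl}
vertices & home & list & joined to\\ \hline
$f_{h,c}$ \ ($h,c\in[3]$) & $h$ & $\{c\}$ & \\
$u_0$ & 1 & $\{2\}$ & \\
$u_\nu$ \ ($\nu\in[q]$) & 1 & $\{1,2,3\}$ & \\
$u_{q+1}$ & 1 & $\{3\}$ & \\
$v_\nu$ \ ($0\le\nu\le q$) & 3 & $\{2,3\}$ & $u_\nu,\ u_{\nu+1}$\\
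$w_\nu$ \ ($\nu\in[q]$) & 3 & $\{1,3\}$ & $u_\nu$\\
$z$ & 2 & $\{2\}$ & \\
first class of $P_\nu-z$ & 3 & $\{1,2\}$ & $u_\nu$\\
second class of $P_\nu-z$ & 1 & $\{2,3\}$ & $w_\nu$\\
first class of $P'_\nu$ & 3 & $\{1,3\}$ & $u_\nu$\\
second class of $P'_\nu$ & 1 & $\{3\}$ &
\end{tabular}
\end{center}
Finally, whenever a vertex has home $h$ and $c$ is not in its list, we join it to
$f_{h',c}$ for both $h'\ne h$. A vertex of $\Psi_j$ is \emph{large} if it has
home $1$ or $3$ and is not a pattern vertex.
\end{defn}

Adjacent vertices of $\Psi_j$ have different homes. Also, $f_{h,c}$ and
$f_{h',c'}$ are adjacent exactly when $h\ne h'$ and $c\ne c'$.

\subsection{The graph \texorpdfstring{$H_{s,n}$}{H(s,n)}}

Let $\ell_1$ be a constant large enough for step (c) below, and put
$\ell_3:=\lfloor(1-100/a)n\rfloor$. Write
$\Gamma_{\tau,j}:=\Gamma_{\tau,j}(\ell_\tau)$. Let $Z$ be the set of vertices of
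$D_3$ outside $\Gamma_{3,1}\cup\Gamma_{3,2}\cup\Gamma_{3,3}$. It contains the
pad, and we regard it as one more atom. The vertex set of $F_j$ is that of
$\Gamma_{1,j}\cup\Gamma_{2,j}\cup\Gamma_{3,j}$, together with $Z$ if $j=1$.
Vertices taken from $D_\tau$ have \emph{home} $\tau$.

Split $\{\ell_1+1,\dots,\ell_3\}$ into $g$ intervals whose lengths differ by at
most one. For each interval $[i,i']$ and each $e\in[2]$, the set
\[
 B_i^e\cup\dots\cup B_{i'-1}^e\cup\{x_{i+1}^e,\dots,x_{i'-1}^e\}
 \subseteq V(\Gamma_{3,j})
\]
is a \emph{group} of $F_j$. The set $Z$ is one more group of $F_1$, and it is
regarded as containing no centers. The vertices of $F_j$ in no group form its
\emph{core} $C_j$, whose size does not depend on $n$. We give the core vertices
roles and lists.
\begin{enumerate}[label=(\alph*)]
\item In each of $\Gamma_{1,j}$ and $\Gamma_{2,j}$, use the couples of indices
$2,4,\dots,8g+4$ to give every group $T$ two couples of its own, one with list
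$\{1\}$ and one with list $\{2\}$. Of the eight vertices given to $T$, let $S_T$
be the four with list $\{1\}$ and $S'_T$ the other four.
\item In $\Gamma_{2,j}$, let the couples of indices $8g+6$, $8g+8$, $8g+10$
\emph{represent} $f_{2,1},f_{2,2},f_{2,3}$, and let $x^1_{8g+12}$ represent $z$.
\item Represent each vertex of $\Psi_j$ with home $h\in\{1,3\}$ by its own set of
centers of $\Gamma_{h,j}$, with even indices strictly between $\ell_2$ and
$\ell_1$. Use $3(ta+1)$ centers for a large vertex and one center for a pattern
vertex.
\item Representatives inherit their lists from $\Psi_j$. All remaining centers in
the core get the list $\{1\}$, the vertices of bunches in the core get $\{2,3\}$,
and the two sides of each anchor get $\{2\}$ and $\{3\}$ respectively.
\end{enumerate}

\begin{defn}
The edges of $F_j$ are
\begin{enumerate}[label=(E\arabic*),nosep]
\item\label{E1} the edges of $\Gamma_{1,j}$, $\Gamma_{2,j}$ and $\Gamma_{3,j}$;
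\item\label{E2} all edges between representatives of adjacent vertices of
$\Psi_j$;
\item\label{E3} for each core vertex with home $h$ and each $c$ not in its list,
all edges from this vertex to the representatives of $f_{h',c}$, for both
$h'\ne h$;
\item\label{E4} for each group $T$, all edges from the centers in $T$ to $S'_T$,
and from the other vertices of $T$ to $S_T$.
\end{enumerate}
Let $H_{s,n}$ be the disjoint union of $K_{1,k}$, $F_1$, $F_2$ and $F_3$.
\end{defn}

The edges in \ref{E2}--\ref{E4} form complete bipartite graphs between atoms with
different homes. The next lemma says that any one pattern can absorb all the
monochromatic edges of a $3$-coloring of $F_j$.

\begin{lemma}\label{lem:modes}
For each $(P_\nu,P'_\nu)\in\mathcal P_j$ there is a map
$\chi_\nu:V(F_j)\to[3]$ with the following properties. Every core vertex has a
color from its list, and every center in a group has color $1$. The
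representatives of $P_\nu$ have color $2$, those of $P'_\nu$ have color $3$, and
together they induce $P_\nu\cup P'_\nu$. No other edge of $F_j$ is monochromatic.
\end{lemma}

\begin{proof}
First color $\Psi_j$. Vertices with a one-element list take that color. Give
$u_\mu$ color $2$, $1$ or $3$ according as $\mu<\nu$, $\mu=\nu$ or $\mu>\nu$.
Give $v_\mu$ color $3$ if $\mu<\nu$, and color $2$ otherwise. For $\mu\ne\nu$,
color $w_\mu$ and the first classes of $P_\mu-z$ and $P'_\mu$ with $1$, and the
second classes with $3$. Color $P_\nu$ with $2$, and color $w_\nu$ and $P'_\nu$
with $3$. This respects the lists, and only the edges of $P_\nu\cup P'_\nu$ are
monochromatic.

Transfer these colors to the representatives. Color the remaining vertices with
one-element lists accordingly, and the centers in groups with $1$. In its piece,
a bunch is adjacent to at most two centers, of consecutive indices. Centers of
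odd index have color $1$, so the bunch can be given color $2$ or $3$ without
conflict. Color $Z$ with $2$. The edges in \ref{E3} and \ref{E4} are properly
colored because the lists are respected. Finally, only \ref{E2} creates edges
between representatives of pattern vertices.
\end{proof}

\section{A coloring with exactly \texorpdfstring{$s$}{s} copies of
\texorpdfstring{$H_{s,n}$}{H(s,n)}}\label{sec:few}

In this section we deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:exact}.
Color $K_N$ so that the red graph is
\[
 G^*:=D_1\vee D_2\vee D_3,\qquad\text{with parts } V_\tau:=V(D_\tau).
\]
By construction, $G^*$ contains $F:=F_1\cup F_2\cup F_3$. We first show that the
pieces cannot move inside the parts, and then that the switches keep them there.

\subsection{Rigidity of the pieces}

\begin{lemma}\label{lem:rigid}
The only copy of $A_{\tau,j}$ in $D_1\cup D_2\cup D_3$ is the block $A_{\tau,j}$
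itself. Every embedding of $\Gamma_{\tau,j}(\ell)$ into $D_1\cup D_2\cup D_3$
maps this piece onto itself and each atom onto itself.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:blocks}, a copy of $A_{\tau,j}$ uses no link, so it lies in one
block. Let $Y$ be the set of non-hubs of that block. The copy meets $Y$. Vertices
of $Y$ have degree at most $a$. In the copy, two vertices have degree $a-1$ and
the others have degree $a$. Hence at most two edges join the vertices of $Y$ in
the copy to the rest of $Y$. By $3$-edge-connectivity the copy contains $Y$, and
comparing orders shows that the block is $A_{\tau,j}$.

An embedding of the piece therefore restricts to an automorphism of the anchor,
and so fixes its ports and its sides. Each port has just one edge leaving the
anchor, so $x_1^1$ and $x_1^2$ are fixed. Suppose that $x_i^e$ and the other end
of its link are fixed. All edges at $x_i^e$ belong to the piece, so $B_i^e$ is
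mapped onto itself. If $i<\ell$, the image of $x_{i+1}^e$ has a neighbor in
$B_i^e$ and $a-1$ neighbors outside $B_i^e$. A vertex on the side of $x_i^e$ in
its block has at most $101<a-1$ neighbors outside $B_i^e$. The image is therefore
reached by the unique link leaving $B_i^e$, and both ends of this link are fixed.
Induction completes the proof.
\end{proof}

It follows that no forbidden pattern occurs in $G^*$. For \ref{P1} this holds by
definition and because each $D_\tau$ is bipartite. For \ref{P2} it holds because
only $s$ vertices have degree above $a$ inside their part, and for \ref{P3} it
holds by Lemma~\ref{lem:rigid}.

\subsection{The two states of a switch}

\begin{lemma}\label{lem:switch}
Let $\varphi$ be an embedding of $F_j$ into $G^*$. Then one of the following
holds.
\begin{enumerate}[label=(\roman*),nosep]
\item The image of $\varphi$ contains an occurrence of a pattern in
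$\mathcal P_j$.
\item The three anchors of $F_j$ are mapped onto themselves, and every vertex
with home $\tau\in\{2,3\}$ is mapped into $V_\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assign a part $\psi(y)$ to each vertex $y$ of $\Psi_j$. If $y$ is large, choose a
part containing the images of more than $ta$ representatives of $y$. Otherwise
choose a part containing the image of some representative. Degrees inside the
parts are at most $ta$, so the following holds.
\begin{equation}\label{eq:hard}
 \parbox{0.82\textwidth}{If a vertex of $F_j$ is adjacent to all representatives
 of a large vertex $y$, then its image is not in $\psi(y)$.}
\end{equation}
Thus $\psi$ separates the ends of every edge of $\Psi_j$ with a large end. This
includes all edges among the nine vertices $f_{h,c}$. An independent set of these
vertices lies in a row (fixed $h$) or in a column (fixed $c$). So $\psi$
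partitions them into the three columns or into the three rows.

\smallskip
\emph{Columns.} Give the name $c$ to the part assigned to column $c$. If $c$ is
not in the list of $y$, then $y$ is adjacent to one of the large vertices
$f_{1,c},f_{3,c}$. Hence $\psi$ respects all lists. The vertex $v_\nu$ prevents
$\{\psi(u_\nu),\psi(u_{\nu+1})\}=\{2,3\}$. Since $\psi(u_0)=2$ and
$\psi(u_{q+1})=3$, some $\nu\in[q]$ has $\psi(u_\nu)=1$. Then $\psi(w_\nu)=3$,
and the lists force $\psi=2$ on $P_\nu$ and $\psi=3$ on $P'_\nu$. Each pattern
vertex has a single representative, so (i) holds.

\smallskip
\emph{Rows.} Let $\Pi_h$ be the part assigned to row $h$. Every core vertex other
than the representatives of $u_1,\dots,u_q$ has a color missing from its list. By
\ref{E3} and \eqref{eq:hard}, all of $\Gamma_{2,j}$ is mapped into $\Pi_2$. By
Lemma~\ref{lem:rigid}, $\Pi_2=V_2$ and the centers of $\Gamma_{2,j}$ are fixed.

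Consider a core vertex with home $h\in\{1,3\}$ whose list misses a color $c$. It
is adjacent to the couple representing $f_{2,c}$, so its image is not in $V_2$.
By \eqref{eq:hard} the image is not in $\Pi_{4-h}$, so it is in $\Pi_h$. This
applies to every core vertex with home $3$ and to every vertex of
$\Gamma_{1,j}(\ell_2)$. By Lemma~\ref{lem:rigid}, we have $\Pi_1=V_1$ and
$\Pi_3=V_3$, the anchors are mapped onto themselves, and the centers of
$\Gamma_{1,j}(\ell_2)$ are fixed. Finally, by \ref{E4}, every vertex of a group
is adjacent to a fixed couple in $V_1$ and to a fixed couple in $V_2$. Its image
must lie in $V_3$, and (ii) holds.
\end{proof}

\subsection{Proof of the multiplicity theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n$ be large and $H:=H_{s,n}$. In our coloring every blue degree is at most
$(k+a-1)-a=k-1$, so there is no blue copy of $H$.

Let $\varphi$ be an embedding of $H$ into $G^*$. No forbidden pattern occurs, so
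$F_1$ satisfies Lemma~\ref{lem:switch}(ii). In particular, $F_1$ occupies the
only occurrences of $A_{1,1}$, $A_{2,1}$ and $A_{3,1}$. Hence $F_2$ and $F_3$
satisfy Lemma~\ref{lem:switch}(ii) as well. The vertices with home $3$ therefore
fill $V_3$. By \eqref{eq:count}, the vertices with home $2$ occupy $(t+1)a$
vertices of $V_2$.

Let $x$ be the image of the center of $K_{1,k}$. It has at least $k$ neighbors
outside $\varphi(F)$. The anchors occupy more than $2a$ vertices of $V_1$, so a
vertex of $V_2$ has fewer than $(k+a)-2a+a=k$ such neighbors. Thus $x\in V_1$,
and the number of its neighbors outside $\varphi(F)$ is at most
\[
 (k+a)-(t+1)a+\deg_{D_1}(x)\le k.
\]
Equality must hold throughout. So $x$ is a hub, no vertex with home $1$ is mapped
into $V_2$, and the leaves of the star are all the neighbors of $x$ outside
$\varphi(F)$. Every piece is now embedded inside a part, so by
Lemma~\ref{lem:rigid} every piece and every atom of a piece is mapped onto
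itself. Then $Z$ is mapped onto itself too. The remaining edges of $F$ form
complete bipartite graphs between atoms, so $\varphi(F)=F$.

The copy $\varphi(H)$ is thus determined by the hub $x$. Conversely, each hub has
exactly $k$ neighbors outside $F$. Hence our coloring has exactly $s$
monochromatic copies of $H$. Deleting a vertex of $F$ destroys all of them, so
$r(H)\ge N$. Theorem~\ref{thm:exact} now gives $r(H)=N$ and $m(H)=s$. The graph
$H$ has no isolated vertex and is not a star, and its order tends to infinity
with $n$.
\end{proof}

\section{Exact Ramsey theorem for \texorpdfstring{$H_{s,n}$}{H(s,n)}}
\label{sec:exact}

We use the classical values $r(K_3,K_4)=9$ and $r(K_4)=18$ from~\cite{GG}, the
Hoeffding and bounded differences inequalities (see~\cite{McDiarmid}), and the
following two results.

\begin{lemma}[Erd\H{o}s~\cite{Erdos}]\label{lem:box}
Fix $c>0$ and an integer $M$, and let $N$ be large. Any family of at least $cN^4$
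ordered quadruples of distinct elements of an $N$-set contains
$Q_1\times Q_2\times Q_3\times Q_4$ for some disjoint sets $Q_i$ of size $M$.
\end{lemma}

\begin{lemma}[Erd\H{o}s--Stone~\cite{ES}; Erd\H{o}s and Simonovits,
see~\cite{Simonovits}]\label{lem:stability}
Fix $M$. A $K_4[M]$-free graph on $N$ vertices has at most $(1/3+o(1))N^2$ edges.
If it has $(1/3-o(1))N^2$ edges, then it can be made $3$-partite by deleting
$o(N^2)$ edges.
\end{lemma}

Let $F_1^+$ be obtained from $F_1$ by adding $s$ vertices to the group $Z$, each
joined to $S_Z$. Put $F_2^+:=F_2$, $F_3^+:=F_3$ and
$H^+:=K_{1,k}\cup F_1^+\cup F_2^+\cup F_3^+$. Then $H^+$ contains more than $s$
copies of $H_{s,n}$. For the rest of this section we may therefore \emph{fix a
coloring of $K_N$ with no monochromatic $H^+$}.

We have $|Z|\le6(a+99)n-6a\ell_3+O(1)\le67N/a$. By the choice of $a$ and $g$,
every group has at most $\beta N$ vertices, each $F_j^+$ has at most $\beta N$
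centers, and
\begin{equation}\label{eq:sizes}
 |V(F_j^+)|\le(1/9+\beta)N,\qquad \sum_{j=1}^3|V(F_j^+)|=N/3+O(1).
\end{equation}
Fix a constant $M$ with $M\ge2(|C_j|+6)/\gamma$ for all $j$.

\subsection{Embedding one component}

\begin{lemma}\label{lem:completion}
Let $G$ be a graph with at most $N$ vertices, and let $Q_1,\dots,Q_4,U,R$ be
disjoint vertex sets such that the $Q_i$ are the classes of a $K_4[M]$. Suppose
that $|U|\ge|V(F_j^+)|+\gamma N$, that each vertex of $U$ has at least $\gamma M$
neighbors in $Q_1$ and at least $\gamma N$ neighbors in $R$, and that each vertex
of $R$ has at least $\gamma M$ neighbors in $Q_2$. Then $G$ contains $F_j^+$
within the union of these six sets.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:modes} to the pattern $K_{1,ta+1}$, and recolor the vertex
of degree $ta+1$ in this pattern with $4$. This gives a proper $4$-coloring of
the core. We shall map color $c$ of the core into $Q_c$.

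Each group $T$ induces a forest whose edges join centers to non-centers, and all
its other edges go to the core. The non-centers of $T$ have at most six core
neighbors in total, all of color $1$: the set $S_T$ and the centers at the two
ends of the defining interval. The centers of $T$ have no core neighbors outside
$S'_T$, which has color $2$. Different groups have disjoint sets of core
neighbors.

Embed the groups one at a time together with their core neighbors, putting
centers into $R$ and non-centers into $U$. At every step at least $\gamma N$
vertices of $U$ are unused, and each has at least $\gamma N/2$ unused neighbors
in $R$. Choose six unused vertices of $Q_1$ and six of $Q_2$, uniformly and
independently. Keep an edge between unused vertices $u\in U$ and $x\in R$ if $u$
is adjacent to the first six and $x$ to the second six. Since
$\gamma M-|C_j|-6\ge\gamma M/2$, each edge is kept with probability at least
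$(\gamma/2)^{12}$. For some choice, at least
$(\gamma/2)^{12}\gamma^2N^2/2\ge\beta N^2$ edges are kept. They contain a
subgraph of minimum degree at least $\beta N\ge|T|$, into which the forest on $T$
embeds greedily with its two sides as prescribed. Map the core neighbors of $T$
to the chosen vertices. When all groups are embedded, map the rest of the core to
unused vertices of the appropriate sets $Q_c$.
\end{proof}

In applications, the set $U$ depends on the components embedded earlier. The next
lemma reserves room for the cores and centers before $U$ is known.

\begin{lemma}\label{lem:reserve}
Every graph $G$ with at most $N$ vertices has disjoint vertex sets $R_1,R_2,R_3$,
each of size at most $\eps N$, with the following property. Let $U$ be disjoint
from them, and suppose that at least $\delta N^4$ copies of $K_4$ contain a
vertex with at least $0.112N$ neighbors in $U$. Then $G[U\cup R_j]$ contains
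$F_j^+$ for each $j\in[3]$.
\end{lemma}

\begin{proof}
Given a nonempty set $U$, sample $\lceil\log^2N\rceil$ of its vertices
independently. By Hoeffding's inequality, some outcome estimates the number of
neighbors in $U$ of every vertex to within $\eps N/2$. Let $X(U)$ be the set of
vertices whose estimate is at least $(0.112-\eps/2)N$. It contains every vertex
with at least $0.112N$ neighbors in $U$, and each of its members has at least
$(1/9+3\eps)N$ neighbors in $U$. It is determined by $|U|$ and the sample, so
there are only $e^{o(N)}$ different sets $X(U)$.

Independently for each vertex, put it into $R_1$, $R_2$ or $R_3$ with probability
$\rho$ each. By the bounded differences inequality and a union bound, we may
assume that for every $j$:
\begin{itemize}[nosep]
\item $|R_j|\le\eps N$;
\item two vertices with at least $\kappa N$ common neighbors have at least
$\rho\kappa N/2$ common neighbors in $R_j$;
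\item if at least $\delta N^4$ copies of $K_4$ meet a set $X(U)$, then at least
$\rho^4\delta N^4/2$ of them lie in $R_j$.
\end{itemize}

Now let $U$ be as in the statement. Call an ordered edge $(x,y)$ \emph{poor} if
more than $\eps N$ neighbors $u$ of $x$ have fewer than $\kappa N$ common
neighbors with $y$. Given such $u$ and $y$ there are fewer than $\kappa N$
choices for $x$, so at most $\kappa N^2/\eps=\rho^4\delta N^2/4$ ordered edges
are poor. Hence $R_j$ contains at least $\rho^4\delta N^4/4$ ordered cliques
$(x_1,x_2,x_3,x_4)$ such that $x_1\in X(U)$ and $(x_1,x_2)$ is not poor. By
Lemma~\ref{lem:box}, they include a product $Q_1\times\dots\times Q_4$ of
disjoint $M$-sets. Let $Q$ be the union of the $Q_i$.

Count the triples $(x,y,u)\in Q_1\times Q_2\times U$ such that $xu$ is an edge
and $u,y$ have at least $\kappa N$ common neighbors. There are at least
$(1/9+2\eps)M^2N$ of them. So the set $U'$ of vertices $u$ in at least $\eps M^2$
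triples has size at least $(1/9+\eps)N$. Each $u\in U'$ has at least $\eps M$
neighbors in $Q_1$. It also starts at least
\[
 \eps M(\rho\kappa N/2-4M)\ge2\gamma MN
\]
paths $uvy$ with $v\in R_j\setminus Q$ and $y\in Q_2$. Let $R$ be the set of
vertices of $R_j\setminus Q$ with at least $\gamma M$ neighbors in $Q_2$. At most
$\gamma MN$ of these paths have $v\notin R$, so $u$ has at least $\gamma N$
neighbors in $R$. By \eqref{eq:sizes}, Lemma~\ref{lem:completion} applies to
$Q_1,\dots,Q_4,U',R$.
\end{proof}

\subsection{Reduction to a minimum degree problem}

We show in three steps that one color has no star $K_{1,k}$, while the other has
no $K_4[3M]$.

\begin{lemma}\label{lem:onecolor}
In one of the two colors, every degree is less than $k+3\eps N$.
\end{lemma}

\begin{proof}
Suppose not. For each color $c$, choose a vertex $v$ with degree at least
$k+3\eps N$ in color $c$, and apply Lemma~\ref{lem:reserve} to the graph of color
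$c$ with $v$ deleted. Take a star $K_{1,k}$ of color $c$ at $v$ that avoids the
reserved sets. Try to embed $F_1^+,F_2^+,F_3^+$ in turn, each time letting $U$
consist of all unused and unreserved vertices. Some step fails. Its set $U=U_c$
has size at least
\[
 N-3\eps N-N/3-2(1/9+\beta)N\ge0.44N.
\]
Let $X_c$ be the set of vertices joined in color $c$ to more than $0.26|U_c|$
vertices of $U_c$. As $0.26|U_c|>0.112N$ and the step fails, at most
$\delta N^4+N^3\le2\delta N^4$ copies of $K_4$ of color $c$ meet $X_c$.

We claim that $X_\red$ or $X_\blue$ has fewer than $0.01N$ vertices. Otherwise
they have disjoint subsets of size $\lfloor N/200\rfloor$. From these, choose
random $17$-sets $Y_\red$ and $Y_\blue$. A given $4$-set lies in their union with
probability at most $(3500/N)^4$, and $4\delta\cdot3500^4<1$. So we may assume
that, in the union, no $K_4$ of color $c$ meets $Y_c$ for either $c$. The red
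neighbors in $Y_\blue$ of a vertex of $Y_\red$ then span no red triangle and no
blue $K_4$, so there are at most eight of them. The same holds with the colors
exchanged. This gives $17^2\le2\cdot17\cdot8$, which is false.

Say $|X_\blue|<0.01N$. Any vertex outside $X_\blue$ can be extended to a red
$K_4$ by choosing three vertices of $U_\blue\setminus X_\blue$ in turn. At each
step there are at least $0.22|U_\blue|-0.01N-3\ge0.08N$ choices, so the vertex
lies in at least $(0.08N)^3/6$ red copies of $K_4$. At most $2\delta N^4$ red
copies meet $X_\red$, and hence $|X_\red|\le0.02N$.

Among the pairs in $U_\red\times U_\blue$, the proportion of blue edges is now at
most $0.26+0.01/0.44$, and the proportion of red edges is at most
$0.26+0.02/0.44$. These sum to less than $0.6$, although all but at most $N$ of
the pairs are edges. This is a contradiction.
\end{proof}

Assume that blue is the color given by Lemma~\ref{lem:onecolor}, and let $G$ be
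the red graph. Then $G$ has minimum degree at least $0.666N$.

\begin{lemma}\label{lem:noK4}
The graph $G$ does not contain $K_4[3M]$.
\end{lemma}

\begin{proof}
Otherwise $G$ has three disjoint copies of $K_4[M]$, with classes
$Q_1^j,\dots,Q_4^j$ for $j\in[3]$. Let $Y_j$ and $Y'_j$ be the sets of vertices
with at least $0.01M$ neighbors in $Q_1^j$ and in $Q_2^j$, respectively. Both
have size at least $0.656N$, so every vertex has at least $0.32N$ neighbors in
$Y'_j$. A random choice gives disjoint sets $R_j\subseteq Y'_j$ of size at most
$0.01N$, avoiding the three copies, such that every vertex has at least $0.003N$
neighbors in each $R_j$.

Let $V'$ be the set of vertices outside the three copies and the sets $R_j$. Then
$|Y_j\cap V'|\ge0.62N$. Fix $Y\subseteq Y_3\cap V'$ of size $\lceil0.62N\rceil$.
We have $|V'\setminus Y|\ge0.34N$, and every vertex has at least $0.63N$
neighbors in $V'$. By averaging, some vertex of $V'$ has at least $0.2N$
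neighbors in $V'\setminus Y$. So $G[V']$ contains a star $K_{1,k}$ with at most
$0.134N$ vertices in $Y$.

Now apply Lemma~\ref{lem:completion} for $j=1,2,3$ in turn, with $R=R_j$. For
$j\le2$, let $U$ be the unused part of $Y_j\cap V'$, which has size at least
$(0.62-0.334-0.112)N$. For $j=3$, let $U$ be the unused part of $Y$, which has
size at least $(0.62-0.134-0.224)N$. Both bounds exceed $0.17N$, so we obtain a
red $H^+$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:degree}
Every blue degree is at most $k-1$.
\end{lemma}

\begin{proof}
Suppose that there is a blue $K_{1,k}$. We add blue copies of
$F_1^+,F_2^+,F_3^+$ in turn. At each step, apply Lemma~\ref{lem:reserve} to the
blue graph on the unused vertices, and let $U$ be the set of unused vertices that
are not reserved. As before, $|U|\ge0.44N$. By Lemmas~\ref{lem:stability}
and~\ref{lem:noK4}, the average blue degree inside $U$ is at least
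$(1/3-o(1))|U|\ge0.146N$. So at least $0.03N$ vertices of $U$ have at least
$0.112N$ blue neighbors in $U$. Since $r(K_4)=18$, these vertices span at least
$\binom{0.03N}{4}/\binom{18}{4}\ge10^{-11}N^4$ monochromatic copies of $K_4$. By
Lemmas~\ref{lem:box} and~\ref{lem:noK4}, only $o(N^4)$ of them are red. Thus
Lemma~\ref{lem:reserve} supplies the next component, and we end with a blue
$H^+$, a contradiction.
\end{proof}

\subsection{Heavy vertices and assembly}

By Lemma~\ref{lem:degree}, $G$ has minimum degree at least $N-k>2N/3$. Choose a
partition $V(G)=V_1\cup V_2\cup V_3$ with the fewest edges inside the parts. By
Lemmas~\ref{lem:stability} and~\ref{lem:noK4}, there are $o(N^2)$ such edges.
Consequently $|V_i|=N/3+o(N)$, and only $o(N^2)$ pairs between different parts
are non-edges. Put
\[
 \eta:=\frac1{100}\Bigl(|C_1|+|C_2|+|C_3|+3(s+1)(a+2)\Bigr)^{-1}.
\]
Call a vertex \emph{heavy} if it has at least $\eta N$ neighbors in its own part,
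and let $W$ be the set of heavy vertices. Then $|W|=o(N)$. By the choice of the
partition, a heavy vertex has at least $\eta N$ neighbors in every part. By the
minimum degree, a non-heavy vertex has at most $2\eta N$ non-neighbors outside
its own part.

A \emph{resource for $F_j$} is either a heavy vertex, or an occurrence in $G-W$
of a pattern in $\mathcal P_j$.

\begin{lemma}\label{lem:assembly}
There are no three pairwise disjoint resources, one for each of $F_1,F_2,F_3$.
\end{lemma}

\begin{proof}
Given such resources, we find $H^+$ in $G$. Set aside one non-heavy vertex of
each part, outside the resources. Apart from resources, we use only non-heavy
vertices.

We first embed the three cores, keeping each away from the other two resources.
Suppose that the resource for $F_j$ is an occurrence of $(P_\nu,P'_\nu)$. Take
$\chi_\nu$ from Lemma~\ref{lem:modes}, match its colors to the three parts
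consistently with the occurrence, and map the representatives of the pattern onto
the occurrence. Embed the other core vertices one at a time, each in the part of
its color. The neighbors embedded earlier lie in other parts and exclude at most
$2\eta N|C_j|\le N/50$ vertices, so this is possible.

Suppose instead that the resource is a heavy vertex $w$. Use the coloring for the
pattern $K_{1,ta+1}$, and map the vertex of degree $ta+1$ in this pattern to $w$.
The rest of the core is properly $3$-colored. In each part, at least $\eta N/2$
neighbors of $w$ are non-heavy and have only $o(N)$ non-neighbors outside their
part. The rest of the core embeds greedily among them, with the three colors in
the three parts.

Next embed the centers of the groups of $F_j^+$ in the part that received color
$1$ of $C_j$. Each has four embedded neighbors, all in the part of color $2$, and
there are at most $3\beta N$ centers in total. So this too can be done greedily.

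Each remaining vertex of $F_j^+$ has at most six neighbors. All of them are
already embedded at non-heavy vertices of a single part. They have at least
$2N/3-12\eta N-o(N)$ common neighbors, which by \eqref{eq:sizes} is enough to
finish all three components greedily.

Some part $V_i$ contains at least a third of the vertices now used, so at most
$2N/9+O(1)$ of them lie outside $V_i$. The vertex set aside in $V_i$ has at least
$4N/9-3\eta N>k$ unused neighbors. This gives a red $H^+$, a contradiction.
\end{proof}

\subsection{From local to global structure}

\begin{lemma}\label{lem:local}
Let $G'$ be a graph of order $k+a$ and minimum degree at least $a$ that contains
no graph from \ref{P1}. Then $G'$ has a nonempty family of disjoint subgraphs,
called \emph{heads}, with the following properties.
\begin{enumerate}[label=(\roman*),nosep]
\item Each head has a \emph{type} $\tau\in[3]$, and consists of disjoint copies
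of the three anchors and the pad of $D_\tau$.
\item Suppose that there is only one head, of type $\tau$. Then $G'$ contains
disjoint copies of $\Gamma_{\tau,1},\Gamma_{\tau,2},\Gamma_{\tau,3}$ avoiding the
pad, and every vertex of $G'$ other than a hub of the pad has degree $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
The graph $G'$ has maximum degree at most $ta$. So for any vertex $v$, the ball
of radius $100b$ about $v$ has at most $m_0$ vertices. By \ref{P1} it induces a
bipartite graph, which has an embedding $\psi$ into some $D=D_\tau(n')$. Call a
vertex $u$ of the ball \emph{full} if $\psi$ maps the edges of $G'$ at $u$ onto
the edges of $D$ at $\psi(u)$.

If $u$ is at distance less than $100b$ from $v$ and $\psi(u)$ is not a hub, then
$u$ is full, because $\deg_{G'}(u)\ge a=\deg_D(\psi(u))$. Suppose that $u$ is at
distance at most $98b$ and $\psi(u)$ is a hub. A neighbor of $u$ is mapped to a
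non-hub of the pad. The non-hubs of the pad induce a connected graph on at most
$b$ vertices. Following paths in it, we see that each of them is the image of a
full vertex. They include all neighbors of $\psi(u)$, so $u$ is full as well.
Therefore $\psi$ maps the ball of radius $98b$ about $v$ isomorphically onto the
corresponding ball of $D$.

Define the blocks of $G'$ to be the components of the subgraph formed by the
edges that lie in $4$-cycles. By Lemma~\ref{lem:blocks} and the last paragraph,
each block of $G'$, together with all blocks reachable through at most twenty
links, is isomorphic to such a configuration in some $D_\tau(n')$. The orders of
the blocks reveal their kinds and the encoded data. They also distinguish lane
edges, edges of cells and pointer edges, through the values of $j$ at the two
ends.

It follows that the cell blocks of $G'$ are arranged in cells of three blocks,
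each cell having a residue modulo $4$. Call a cell \emph{first} if its data say
that $i=0$. A \emph{successor} of a cell is a cell with the next residue that is
joined to it along all three lanes. A cell \emph{points to} another if its block
with $j=1$ is linked to the block with $j=3$ of the other. The following
statements are local and hold in every $D_\tau(n')$, so they hold in $G'$.
\begin{itemize}[nosep]
\item Each cell has at most one successor. A first cell has no predecessor, and
every other cell has exactly one.
\item A first cell carries three anchors and a pad of one type, which we take as
a head. Every anchor and every pad is attached to exactly one first cell.
\item A cell of even residue that is not first points to exactly one cell, and no
two cells point to the same cell.
\item If $C$ points to $C'$ and $C$ has a second successor, then this second
successor points to the successor of $C'$.
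\end{itemize}
The successor relation thus splits the cells into cycles, and paths that start at
first cells. Suppose that there is a cycle, and take a shortest one. Its length
is divisible by $4$, and it contains no first cell. Its cells of even residue
point to distinct cells, and these form a cycle of half the length. This is a
contradiction, so there are only paths. In particular there is a head, which
proves (i).

If there is only one head, then the cells form a single path, say of $n''$ cells.
Comparing the orders of $G'$ and $D_\tau(n)$ gives $6(a+99)n''\ge6an$, so
$n''>\ell_3\ge\ell_\tau$. Consecutive blocks of each lane are linked as in
$D_\tau$, with the same adjacencies between ports. Following the three lanes from
the anchors therefore gives the three pieces. The statement about degrees follows
from the local isomorphisms.
\end{proof}

\subsection{Proof of the exact Ramsey theorem}

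\begin{proof}[Proof of Theorem~\ref{thm:exact}]
A coloring with a monochromatic $H^+$ has more than $s$ monochromatic copies of
$H_{s,n}$. So it suffices to show, for the coloring fixed above, that $G$ is the
join of three graphs of order $N/3$ and contains $s$ copies of $H_{s,n}$.

By Lemma~\ref{lem:assembly}, $|W|\le2$. Put $G_i:=G[V_i\setminus W]$ and write
$|V(G_i)|=k+a_i$. Then
\[
 a_1+a_2+a_3=3a-|W|,
\]
and by Lemma~\ref{lem:degree} the minimum degree of $G_i$ is at least $a_i$.

Suppose that $a_i\ge a+1$ for some $i$. The maximum degree of $G_i$ is below
$\eta N$. So we can find $3(s+1)$ disjoint stars $K_{1,a+1}$ in $G_i$, each time
starting from a vertex that is neither in nor adjacent to an earlier star. These
form three disjoint occurrences of \ref{P2}, contrary to
Lemma~\ref{lem:assembly}. Hence all $a_i\le a$, and at least $3-|W|$ indices $i$
have $a_i=a$.

For each such $i$, Lemma~\ref{lem:local} shows that $G_i$ contains a graph from
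\ref{P1} or some $A_{\tau,1}$. Together with the heavy vertices, this gives at
least three disjoint resources that are valid for both $F_2$ and $F_3$. A heavy
vertex or a graph from \ref{P1} is valid for $F_1$ too. By
Lemma~\ref{lem:assembly}, therefore, $W$ is empty, all $a_i$ equal $a$, and no
$G_i$ contains a graph from \ref{P1}.

Now Lemma~\ref{lem:local} applies to all three parts. Suppose that two heads, in
the same part or in different parts, have the same type $\tau$. Their two copies
of $A_{\tau,2}$ form a resource for $F_1$ by \ref{P3}, and their two copies of
$A_{\tau,1}$ are resources for $F_2$ and $F_3$. This again contradicts
Lemma~\ref{lem:assembly}. So each part has exactly one head, and after
renumbering the parts, the head of $G_\tau$ has type $\tau$.

By Lemma~\ref{lem:local}(ii), $G_2$ and $G_3$ are $a$-regular. Every vertex of
$V_2\cup V_3$ thus has $k-1$ blue neighbors in its own part, and by
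Lemma~\ref{lem:degree} it has none elsewhere. Hence $G=G_1\vee G_2\vee G_3$.

Embed the nine pieces by Lemma~\ref{lem:local}(ii). Since $|V_3|=|V(D_3)|$, we
can map $Z$ bijectively onto the rest of $V_3$. All other edges of
$F_1\cup F_2\cup F_3$ join vertices with different homes, so they are present in
$G$. By \eqref{eq:count}, each of the $s$ hubs of $G_1$ has $k-ta$ unused
neighbors in $V_2$, and it has $ta$ more in its pad. Each hub therefore completes
a different copy of $H_{s,n}$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

By Theorem~\ref{thm:main}, the passage from $K_{r(H)-1}$ to $K_{r(H)}$ can force
any prescribed number of monochromatic copies, including just one, for
arbitrarily large graphs $H$ other than stars. Our examples are enormous, and we
have not tried to reduce their size.

The proof relies on $H_{s,n}$ being disconnected. If $H$ is connected with
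chromatic number $4$, then three disjoint blue cliques of order $|V(H)|-1$, with
all other edges red, show that $r(H)\ge3|V(H)|-2$. For our graphs,
$r(H)=\frac32|V(H)|+O(1)$. The restriction of Conjecture~\ref{conj} to connected
graphs is not decided here.

\begin{problem}
Is there a connected graph $H$ with at least one edge that is not a star and
satisfies $m(H)=1$?
\end{problem}

\end{document}
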